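\documentclass[a4paper,11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\depth}{\mathrm{depth}}
\newcommand{\kynnos}{kynn\"os}
\newcommand{\Kynnos}{Kynn\"os}

\title{How much of Life must one see to bound its age?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Salo and T\"orm\"a solved the Generalized grandfather problem for Conway's Game of Life by constructing, for each $n$, a pattern of $\Theta(n^2)$ cells that has an $n$th predecessor and no $(n+1)$st one. We show that a bounded number of cells suffices. In fact, two fixed finite patterns solve all cases at once: placed with $m$ unspecified rows between them, they have exactly $\lfloor m/2 \rfloor$ generations of predecessors. It follows that the $n$th image of Life has gluing distance exactly $2n+1$, the largest that the speed of light allows. The proof sharpens a forcing argument of Gan, Li and Zhu.

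We also solve the $n$th case by a finite configuration in a square of area $O(\log n)$, which is the optimal order for almost all $n$. Finally, we show that it is $\Pi^0_1$-complete whether a semilinear configuration lies in the limit set of Life.
\end{abstract}

\section{Introduction}

In Conway's Game of Life \cite{Ga70}, each cell of the square grid is live or dead. At every step, the cells with three live neighbors among the surrounding eight become live, those with two keep their state, and all others become dead. The book \cite{JoGr22} describes what can be built with this rule.

Much less is understood about running Life backwards. Call the \emph{depth} of a pattern the largest number of steps after which it can still be observed. In 1972 Conway asked for a configuration of depth one, that is, one with a father but no grandfather \cite{Wa72}. Examples of depths one, two and three were found by the forum user mtve in 2016. In 2022, Salo and T\"orm\"a \cite{ST22} proved that every depth occurs.

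A pattern of depth $n$ certifies that the universe is at most $n$ steps old, and we ask how small this certificate can be. The depth-$n$ pattern of \cite{ST22} fills a rectangle of about $12n \times 16n$ cells. A second construction in that paper, based on an idea of Goucher, gives for each large $N$ one $N \times N$ pattern whose depth is somewhere between $2^{N^2/368 - O(N)}$ and $2^{N^2}$.

The closest later work is by Gan, Li and Zhu \cite{GLZ26}. They proved that the limit set of Life is not spatially transitive, by finding two patterns of infinite depth that never occur in it together. Their Corollary~3.10, combined with a light cone argument, shows that at distance $d$ the pair has depth between $d/2 - O(1)$ and $d + O(1)$. So it is implicit in their work that patterns with boundedly many cells can have arbitrarily large finite depth.

Neither of these two economical constructions produces a prescribed depth. We obtain every depth, at the optimal order of cost, both when the cost is the number of specified cells and (for almost all depths) when it is the area of a bounding square.

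\subsection{The cast}

A pattern is \emph{self-enforcing} if it can only be present when it was already present a step earlier. \emph{\Kynnos{}} is a $6 \times 6$-periodic still life from \cite{ST22} that is covered by copies of a finite self-enforcing patch. A ring of \kynnos{} has therefore always been where it is, and its interior has always evolved in isolation.

The \emph{lane} of \cite{GLZ26} is a vertical stripe of the \emph{marching band}, a period-two configuration also found in \cite{ST22}. It runs between two half-planes of \kynnos{}. A finite \emph{marker} holds a piece of the lane in place throughout the past, and this piece forces longer and longer segments of the lane in older and older predecessors.

The forced segment grows at the speed of light, but the known lemmas leave its tip a constant distance inside the backward light cone of the marker. This slack is what prevents one from reading off exact depths. We remove it by starting the forcing argument in the \emph{future}, at the last moment when the present still guarantees that the piece of lane is intact.

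\subsection{Results}

Write $g : X \to X$ for Life, where $X = \{0,1\}^{\Z^2}$. The remaining notation is explained in Section~\ref{sec:def}.

\begin{theorem}[Generalized grandfather problem with two patterns]
\label{thm:two}
There are finite rectangular patterns $q$ and $q'$, both occurring in the limit set of Life, such that the top row of $q$ is row $0$, the bottom row of $q'$ is row $1$, and
\[ \depth\bigl(q \sqcup (q' + (0,m))\bigr) = \lfloor m/2 \rfloor \qquad \text{for all } m \geq 0. \]
\end{theorem}

Taking $m = 2n$ gives the following.

\begin{corollary}
There is a constant $C$ such that for every $n \geq 0$, some pattern with $C$ specified cells has an $n$th predecessor but no $(n+1)$st one. Its list of cells can be computed in linear time from $n$ written in binary.
\end{corollary}

For comparison, the algorithm of \cite{ST22} takes $n$ in unary and outputs $\Theta(n^2)$ cells. The patterns of Theorem~\ref{thm:two} contradict each other at the very step when their backward light cones first meet, and this determines how well the iterated images of Life mix.

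\begin{corollary}
\label{cor:gluing}
For every $n \geq 1$, the gluing distance of $g^n(X)$ is exactly $2n+1$.
\end{corollary}

Conway's question concerns configurations, in which no cell is left unspecified. For these we measure size by the bounding square.

\begin{theorem}
\label{thm:log}
For every $n \geq 1$ there is a configuration of depth exactly $n$ whose live cells fit in a square of side $\sqrt{368 \log_2 n} + O(1)$. It has an $n$th predecessor supported in the same square, and it can be computed in time polynomial in $n$.

Conversely, for $0 < \epsilon < 1$ and $M \geq 1$, at most $M^{1-\epsilon}$ of the integers $n \in [1,M]$ are the depth of a configuration supported in a square of area at most $(1-\epsilon)\log_2 n$.
\end{theorem}

Salo and T\"orm\"a showed that infinite depth is PSPACE-hard to recognize for finite patterns, and left open whether it is $\Pi^0_1$-complete. We do not settle this. We do reach $\Pi^0_1$ for semilinear configurations, the finitely described configurations that they use in \cite{ST19}.

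\begin{theorem}
\label{thm:semilinear}
It is $\Pi^0_1$-complete whether a given semilinear configuration belongs to the limit set of Life. The finite depths of semilinear configurations are not bounded by any computable function of their descriptions.
\end{theorem}

The existence of a single predecessor is undecidable already for periodic configurations \cite{ST23}. That result does not give Theorem~\ref{thm:semilinear}, since it does not provide infinite histories for its positive instances.

In Section~\ref{sec:conclusions} we also reduce the question of dense periodic points from \cite{ST22} to a property of the marker that we have not verified.

\subsection{Programs}

No new computer search is involved. We rely on three computer-verified statements: the self-enforcement of the \kynnos{} patch \cite{ST22}, and the marker and pump lemmas of \cite{GLZ26}. What the theorems need from these two papers is stated in Facts~\ref{fact:edge}, \ref{fact:lane}, \ref{fact:counter} and~\ref{fact:machine}.

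\section{Definitions}
\label{sec:def}

Intervals consist of integers, distances are in the $\ell^\infty$ norm, and row $b$ is $\Z \times \{b\}$. A \emph{pattern} is a map $p : \dom(p) \to \{0,1\}$ with $\dom(p) \subset \Z^2$, where $1$ means live. It is a \emph{configuration} if its domain is $\Z^2$. The \emph{support} is the set of live cells. We write $p|D$ for a restriction, $p \sqcup p'$ for the union of patterns with disjoint domains, and $p + \vec v$ for $p$ moved by $\vec v$. A configuration $x$ \emph{contains} $p$ if $x|\dom(p) = p$; no translation is allowed here.

The value of $g^n(x)$ at $\vec v$ depends only on $x|(\vec v + [-n,n]^2)$, and $g$ commutes with all isometries of $\Z^2$. We put $h = g^2$. For $f \in \{g,h\}$, a pattern $p$ is \emph{self-enforcing under $f$} if $y$ contains $p$ whenever $f(y)$ does.

The \emph{depth} of a pattern is
\[ \depth(p) = \sup \{ n \geq 0 \mid g^n(y) \text{ contains } p \text{ for some } y \in X \}. \]
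A finite pattern of depth $n$ is a level-$(n+1)$ orphan in the terminology of \cite{ST22}. The \emph{limit set} is $\Omega = \bigcap_n g^n(X)$. By compactness, a pattern \emph{occurs} in $\Omega$, meaning that some point of $\Omega$ contains it, if and only if it has infinite depth. Also by compactness, every point of $\Omega$ has an infinite backward orbit, and the depth of a configuration is the infimum of the depths of its finite subpatterns.

The \emph{gluing distance} of a subshift $Y$ is the least $\delta$ such that $p \sqcup p'$ occurs in $Y$ whenever the finite patterns $p, p'$ do and their domains are at distance at least $\delta$. A configuration is \emph{semilinear} if its support is a finite union of sets of the form $\vec v_0 + \N \vec v_1 + \cdots + \N \vec v_k$. It is described by listing these vectors.

\section{Proofs}

The lower bound in Theorem~\ref{thm:two} comes from a standard observation.

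\begin{lemma}
\label{lem:cones}
If $p$ and $p'$ have depth at least $n$ and their domains are at distance greater than $2n$, then $p \sqcup p'$ has depth at least $n$.
\end{lemma}

\begin{proof}
The sets $\dom(p) + [-n,n]^2$ and $\dom(p') + [-n,n]^2$ are disjoint. Fill the first with an $n$th predecessor of $p$ and the second with one of $p'$.
\end{proof}

In \cite[Section~3.2]{ST22}, rectangular rings of \kynnos{} of arbitrary size and thickness are completed to still lifes by thin borders on the inside and outside. Prolonging one outer side of such a ring indefinitely gives the following.

\begin{fact}[\cite{ST22}]
\label{fact:edge}
For each of the four cardinal directions, there is a fixed point of $g$ that is dead on a half-plane extending in that direction and agrees with \kynnos{} on a half-plane extending in the opposite direction.
\end{fact}

\subsection{The lane}

The next statement collects Lemmas~3.5, 3.7 and~3.8 of \cite{GLZ26} and the definitions in Section~3.2 of that paper. We have moved their coordinates by $(-16,-31)$.

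\begin{fact}[\cite{GLZ26}]
\label{fact:lane}
There is a configuration $c$ with $h(c) = c$ that agrees with a copy of \kynnos{} on a left half-plane and on a right half-plane, and a finite subpattern $U$ of $c$, such that the following hold for $S = c|[-7,6] \times [-3,0]$.
\begin{enumerate}
\item[(a)] $U$ is self-enforcing under $h$, and $S$ is a subpattern of $U$.
\item[(b)] If $y$, $h(y)$ and $h^2(y)$ all contain $S$, then $y$ contains $S + (0,4)$.
\item[(c)] On columns $-1, 0, 1$, the rows $-3, -2, -1, 0$ of $S$ read $000$, $001$, $001$, $101$, respectively.
\end{enumerate}
\end{fact}

Here $U$ is the marker, and columns $-1,0,1$ of $c$ form the lane. Of (c) we use only
\begin{equation}
\label{eq:cells}
S(-1,0) = 1, \qquad S(0,0) = S(0,-1) = 0.
\end{equation}

Fix a positive multiple $k$ of $4$ so large that the rectangle
\[ D = \dom(S) + [-k,k]^2 \]
contains $\dom(U)$. The top row of $D$ is row $k$, so $t$ steps earlier its light cone reaches up to row $t+k$. The next lemma forces cells on that very row. The induction that ends its proof is the pumping argument of \cite[Theorem~3.1]{GLZ26}. The new point is that we also feed it the times after $t$.

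\begin{lemma}
\label{lem:tip}
Let $t \geq 0$ be a multiple of $4$. If $g^t(y)$ contains $c|D$, then $y$ contains $S + (0,t+k)$.
\end{lemma}

\begin{proof}
Write $y_s = g^s(y)$. We first show that $y_s$ contains $S$ for every even $s \in [0,t+k]$. For $s \leq t$ this follows from Fact~\ref{fact:lane}(a), because $y_t$ contains $U$. For $t \leq s \leq t+k$, the restriction $y_s|\dom(S)$ is determined by $y_t|D = c|D$. Since $s - t$ is even, it equals $g^{s-t}(c)|\dom(S) = S$.

Now we show by induction on $i \in [0,(t+k)/4]$ that
\[ y_s \text{ contains } S + (0,4i) \quad \text{for all even } s \in [0, t+k-4i]. \]
We have just proved the case $i = 0$. Suppose the claim holds for $i$, and let $s \in [0,t+k-4(i+1)]$ be even. Then $y_s$, $y_{s+2}$ and $y_{s+4}$ contain $S + (0,4i)$, so a translate of Fact~\ref{fact:lane}(b) shows that $y_s$ contains $S + (0,4i+4)$. The lemma is the case $i = (t+k)/4$.
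\end{proof}

This handles one residue class of times modulo $4$. To handle all of them with a single pattern, we run four lanes side by side, each one step out of phase with the previous one.

\begin{lemma}
\label{lem:q}
There is a finite rectangular pattern $q$ that occurs in $\Omega$, has row $0$ as its top row, and has the following property. For every $n \geq 0$ there is $a_n \in \Z$ such that $y$ contains $S + (a_n,n)$ whenever $g^n(y)$ contains $q$.
\end{lemma}

\begin{proof}
First we cut $c$ down to finite width. By Fact~\ref{fact:edge} and the periodicity of \kynnos{}, there is a fixed point of $g$ that is dead far to the right and agrees with $c$ on four consecutive columns to the right of $D$. Replace $c$ by this fixed point to the right of those columns, and do the same on the left. The resulting configuration $d$ is supported in a vertical strip and satisfies $d|D = c|D$. On each $5 \times 5$ square, $d$ agrees with one of three fixed points of $h$, so $h(d) = d$.

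For $r \in [0,3]$ and a large integer $W$, put
\[ \vec v_r = (rW, -k-r), \qquad d_r = g^r(d) + \vec v_r, \qquad D_r = D + \vec v_r + [-r,r]^2. \]
Let $e$ be the configuration whose support is the union of the supports of $d_0, \ldots, d_3$. If $W$ is large enough, the four strips do not interact, so that $h(e) = e$, and moreover $e|D_r = d_r|D_r$ for each $r$. The top row of each $D_r$ is row $0$. Let $q$ be the restriction of $e$ to the smallest rectangle containing all four $D_r$. It occurs in $\Omega$ since $e$ is temporally periodic.

Given $n$, choose $r \in [0,3]$ so that $t = n + r$ is a multiple of $4$, and let $a_n = rW$. Suppose that $g^n(y)$ contains $q$. Then it agrees with $d_r$ on $D_r$. Hence on $D + \vec v_r$ the configuration $g^t(y)$ agrees with
\[ g^r(d_r) = h^r(d) + \vec v_r = d + \vec v_r, \]
that is, it contains $(c|D) + \vec v_r$. By a translate of Lemma~\ref{lem:tip}, $y$ contains $S + (0,t+k) + \vec v_r = S + (a_n,n)$.
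\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Take $q$ from Lemma~\ref{lem:q}. Consider the glide reflections $\gamma_m(a,b) = (a+1, m+1-b)$, and let $q' = \gamma_0(q)$. Then $q'$ occurs in $\Omega$, its bottom row is row $1$, and $q' + (0,m) = \gamma_m(q)$. Put $p = q \sqcup \gamma_m(q)$. The two parts of $p$ are at distance $m+1$, so $\depth(p) \geq \lfloor m/2 \rfloor$ by Lemma~\ref{lem:cones}.

Let $n = \lfloor m/2 \rfloor + 1$, and suppose that $g^n(y)$ contains $p$. Lemma~\ref{lem:q} and \eqref{eq:cells} give
\[ y(a_n, n-1) = y(a_n, n) = 0. \]
Lemma~\ref{lem:q} also applies to $\gamma_m^{-1}(y)$, which by \eqref{eq:cells} is therefore live at $(a_n - 1, n)$. Thus $y$ is live at
\[ \gamma_m(a_n - 1, n) = (a_n, m+1-n) = (a_n, \lceil m/2 \rceil). \]
But $\lceil m/2 \rceil$ is $n-1$ or $n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gluing}]
The gluing distance is at most $2n+1$ by Lemma~\ref{lem:cones}. The patterns $q$ and $q' + (0,2n-1)$ occur in $g^n(X)$ and are at distance $2n$, while their union has depth $n-1$.
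\end{proof}

\subsection{\Kynnos{} rings}

We isolate the property of rings that we need. An \emph{enclosure} is a triple $(z,A,I)$, where $z$ is a fixed point of $g$ with finite support, $A$ and $I$ are disjoint finite sets, $z|A$ is self-enforcing under $g$, and
\[ I + [-2,2]^2 \subset A \cup I. \]
A thick stabilized \kynnos{} ring is an enclosure, with $A$ an annulus made of copies of the self-enforcing patch and $I$ the region it surrounds.

For $s \in \{0,1\}^I$, let $z[s]$ be the configuration that agrees with $s$ on $I$ and with $z$ elsewhere. The \emph{graph} of the enclosure has vertex set $\{0,1\}^I$, with an edge $s \to s'$ whenever $g(z[s]) = z[s']$.

\begin{lemma}
\label{lem:graph}
Both $z[s]$ and $z[s]|(A \cup I)$ have depth equal to the supremum of the lengths of the walks that end at $s$. If this number is $T < \infty$, then every $n \in [0,T]$ is the depth of $z[s']$ for some $s'$.
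\end{lemma}

\begin{proof}
A walk of length $n$ ending at $s$ provides an $n$th predecessor of $z[s]$.

For the other direction, suppose that $g(y)$ agrees with $z[s]$ on $A \cup I$. Then $y|A = z|A$, so $y$ agrees with $z[s']$ on $A \cup I$, where $s' = y|I$. We claim that $s' \to s$ is an edge. If the $3 \times 3$ neighborhood of a cell meets $I$, it lies in $A \cup I$, and at this cell $g(z[s'])$, $g(y)$ and $z[s]$ agree. At any other cell, $g(z[s'])$ agrees with $g(z) = z$, and so does $z[s]$. This proves the claim. Iterating it turns an $n$th predecessor of $z[s]|(A \cup I)$ into a walk of length $n$ ending at $s$.

Finally, let $s_0 \to \cdots \to s_T = s$ be a longest walk ending at $s$. A walk of length $n$ ends at $s_n$. No longer one does, as it could be continued to $s$. Hence $\depth(z[s_n]) = n$.
\end{proof}

The exponentially deep patterns of \cite[Section~3.2]{ST22} consist of a glider-driven counter inside a \kynnos{} ring. In our terms, that construction gives the following.

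\begin{fact}[\cite{ST22}, after Goucher]
\label{fact:counter}
There is a constant $C_0$ such that for all large $N$, there are an enclosure $(z,A,I)$, with $A$, $I$ and the support of $z$ inside $[0,N-1]^2$, and a vertex $s$ with
\[ 2^{N^2/368 - C_0 N} \leq \depth(z[s]) < \infty. \]
\end{fact}

We cannot get depth $n$ just by stopping the counter after $n$ steps, since that state might have longer, unintended histories. Lemma~\ref{lem:graph} avoids the problem by following a longest history, whatever it looks like.

\begin{proof}[Proof of Theorem~\ref{thm:log}]
If $N \geq \sqrt{368 \log_2 n} + 368 C_0$, then $N^2/368 - C_0 N \geq \log_2 n$. Take the least such $N$ to which Fact~\ref{fact:counter} applies. By Lemma~\ref{lem:graph}, some $z[s']$ has depth exactly $n$ and has an $n$th predecessor of the form $z[s_0]$. Both are supported in $[0,N-1]^2$.

To compute an example, try $N = 1, 2, \ldots$ in turn. List all triples $(z,A,I)$ within $[0,N-1]^2$, and test by exhaustive search which of them are enclosures. For each enclosure, compute the sets $V_0, \ldots, V_{n+1}$, where $V_j$ consists of the endpoints of the walks of length $j$. As soon as some $s' \in V_n \setminus V_{n+1}$ is found, output $z[s']$. Round $N$ takes time $n^{O(1)} 2^{O(N^2)}$, and the search stops while $N^2 = O(1 + \log n)$.

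For the converse, depth is invariant under translation, and a square of area at most $(1-\epsilon)\log_2 M$ supports at most $M^{1-\epsilon}$ configurations.
\end{proof}

The PSPACE-hardness proof in \cite[Section~3.2]{ST22} places in a ring a Turing machine, simulated by the method of Durand and R\'oka \cite{DuRo99}. We use it in the following form.

\begin{fact}[\cite{ST22}]
\label{fact:machine}
Let $\mathcal M$ be a Turing machine that never leaves the cells of its input. For each input $w$ there is a configuration $x(w)$, of the form $z[s]$ for an enclosure, that is temporally periodic if $\mathcal M$ returns to its initial configuration on $w$, and has finite depth otherwise. It consists of a row of blocks of fixed size, each determined by the corresponding cell of the initial configuration of $\mathcal M$, surrounded by a border and a ring that have fixed height and periodic horizontal sides.
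\end{fact}

One ring offers only bounded memory, but a semilinear configuration has room for rings of all lengths.

\begin{proof}[Proof of Theorem~\ref{thm:semilinear}]
A configuration $x$ is in $\Omega$ if and only if $x|[-n,n]^2$ has depth at least $n$ for all $n$. For semilinear $x$ this is a $\Pi^0_1$ condition.

For hardness, let $\mathcal M$ act as follows on a program $u$ followed by $j$ padding symbols $\#$. Using extra tracks, it runs $u$ for $j$ steps or until space runs out. If $u$ halts, then $\mathcal M$ enters a final state and stays there. Otherwise it clears the extra tracks and returns to its initial configuration.

By the last sentence of Fact~\ref{fact:machine}, there are $\ell, H, L \geq 1$ such that for all $j \geq 0$, the support, ring and interior of $x(u\#^{\ell(j+1)})$, together with a dead margin of width two, lie in a rectangular pattern of the form
\[ P_j = E B^j F. \]
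Here $E$, $B$ and $F$ are patterns of height $H$ computable from $u$, the width of $B$ is $L$, and concatenation is horizontal. Let $x_u$ consist of the patterns $P_j$, with the lower left corner of $P_j$ at $(0,jH)$, and of dead cells elsewhere. A live cell of $E$, $B$ or $F$ contributes to the support of $x_u$ a set of the form
\[ \vec v + \N(0,H), \qquad \vec v + \N(0,H) + \N(L,H) \qquad \text{or} \qquad \vec v + \N(L,H), \]
respectively. So $x_u$ is semilinear, with a description computable from $u$.

By Lemma~\ref{lem:graph}, predecessors of each $P_j$ can be chosen to differ from it only inside its ring, and these choices can be made independently for all $j$. Therefore
\[ \depth(x_u) = \inf_j \depth(P_j). \]
If $u$ never halts, every $P_j$ has infinite depth. If $u$ halts, then $P_j$ has finite depth for large $j$. Thus $x_u \in \Omega$ if and only if $u$ never halts.

For the last claim, read patterns of height $H$ as words of columns. Those of depth at least $n$ form a regular language, effectively in $n$: an automaton guesses an $n$th predecessor column by column and remembers the last $2n$ columns. Hence we can decide whether all words of $EB^*F$ have depth at least $n$, that is, whether $\depth(x_u) \geq n$. A computable bound on the finite depths would then decide the halting problem.
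\end{proof}

\section{Periodic conclusions}
\label{sec:conclusions}

The last question of \cite{ST22} is whether spatially periodic points are dense in $\Omega$. Combining lanes with enclosures gives a conditional answer. Consider the following property of the configuration $c$ of Fact~\ref{fact:lane}.
\begin{quote}
(H) Some two consecutive rows of $c$ are covered by finite subpatterns of $c$ that are self-enforcing under $h$.
\end{quote}
Copies of the self-enforcing \kynnos{} patch cover all but finitely many columns, so only finitely many cells are in question, and (H) holds if the marker covers them. We have not verified (H), and nothing above depends on it.

We use a few more details of the cited constructions. In \cite{GLZ26}, $c$ has vertical period $12$, its two half-planes come from translates of the same \kynnos{} configuration, the lane has vertical period $4$, and $U$ contains $48$ consecutive rows of the lane, including those in $S$. In \cite{ST22}, the self-enforcing patch $K$ is embedded in a finite still life in which a suitably aimed glider destroys it.

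\begin{proposition}
If \textup{(H)} holds, then some finite pattern occurs in $\Omega$ but in no vertically periodic point of $\Omega$. In that case periodic points are not dense in $\Omega$.
\end{proposition}

\begin{proof}
Glue two translates of $c$ along their \kynnos{} half-planes, so that there are two lanes far apart. By (H), they are joined by a barrier $\Gamma$ of thickness two that is covered by finitely many subpatterns self-enforcing under $h$. It consists of two rows leaving each lane, connected within the \kynnos{}.

Well above $\Gamma$ and away from the lanes, hollow out a wide shaft in the \kynnos{} that extends infinitely upwards, and stabilize its walls like the inside of a ring. Put the still life containing $K$ in the shaft. Above it, put an infinite zigzag of stable glider reflectors (such as the Snark, see \cite{JoGr22}) that guides a glider down from infinity to destroy $K$. Let $w \in \Omega$ be this configuration just before the impact, with the lanes in the phase of $c$.

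Choose an even $T > 0$ such that $g^T(w)$ does not contain $K$, and let $J = \dom(K) + [-T,T]^2$. We may arrange that $J$ lies above $\Gamma$ and between the lanes. Let $b$ be its top row. Let $P$ be a finite subpattern of $w$ that includes $w|J$, the patterns covering $\Gamma$, and, on each lane, all copies of the marker from below $\Gamma$ to well above row $b$.

Suppose that $x_0 \in \Omega$ contains $P$ and has a vertical period $N$, which we may take large. Let $(x_t)_{t \leq 0}$ be a backward orbit. From now on all times are even. For every $t \leq 0$, the barriers $\Gamma$ and $\Gamma + (0,N)$ are intact in $x_t$. By Fact~\ref{fact:lane}(a) and the induction in Lemma~\ref{lem:tip}, so are both lanes, from $\Gamma$ up to row $b - t$.

Let $I \supset J$ be the finite region enclosed by the lanes and the two barriers. There is $t_0 \leq 0$ such that the whole boundary of $I$, to thickness two, is intact for all $t \leq t_0$. Let $f : \{0,1\}^I \to \{0,1\}^I$ apply $h$ with this boundary held fixed. Then $s_{t_0} = x_{t_0}|I$ has an infinite backward $f$-orbit in a finite set, so it is $f$-periodic. Define $s_{t+2} = f(s_t)$ for $t \geq t_0$.

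For $t_0 \leq t \leq 0$, the patterns $s_t$ and $x_t|I$ agree up to row $b - t$. This follows by induction, since $h$ has radius two and the boundary is intact up to that row. In particular $s_0|J = w|J$, so $K$ is present in $s_0$ and absent from $s_T$. By periodicity it later reappears, which contradicts its self-enforcement.
\end{proof}

Two natural strengthenings of our theorems remain open. The patterns of Theorem~\ref{thm:two} say nothing about the debris that the lanes leave as they burn. To turn them into configurations with boundedly many live cells, one would have to remove this debris.

\begin{question}
Is there a constant $C$ such that every $n$ is the depth of a configuration with at most $C$ live cells?
\end{question}

The lower bound in Theorem~\ref{thm:log} allows a sparse set of depths to have far smaller witnesses. The language of $\Omega$ is undecidable exactly when the finite depths of $N \times N$ patterns admit no computable bound in $N$. A first step in that direction would be the following.

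\begin{question}
Are there, for arbitrarily large $N$, patterns of size $N \times N$ whose depth is finite and greater than $2^{N^2}$?
\end{question}

\end{document}
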